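# A short proof of Topaz's reconstruction theorem for function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topaz proved that a function field of dimension at least three over a non-local field is determined by its integral $\ell$-adic cohomology with the Galois action. We give a short proof, valid from dimension two on, that quotes no result from anabelian geometry. Valuations come from a single three-term identity. Addition comes from the fact that two dilations with the same ratio differ by a translation.

## 1. Introduction

Fix a prime $\ell$. A field is *non-local* if it is not real closed and has no nontrivial henselian valuation. Let $k_0$ be a perfect non-local field of characteristic $\ne\ell$, with algebraic closure $k$. Let $K_0|k_0$ be a regular function field of transcendence degree $d$, and put $K=K_0k$. A superscript $i$ denotes perfect closure. Put $\Gamma=\operatorname{Gal}(k|k_0)=\operatorname{Gal}(K^i|K_0^i)$. The *data* of $K_0|k_0$ are:

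- the $\mathbb Z_\ell$-module $M=H^1(K,\mathbb Z_\ell(1))$;
- the relation $f\cup g=0$ on $M$;
- the group $\Gamma$ and its action on the set $M/\mathbb Z_\ell^\times$.

**Theorem A.** *Let $d\ge2$. An explicit construction produces from the data the field $K^i$, its $\Gamma$-action, its subfields $K_0^i$, $k$, $k_0$, and its Kummer map up to a factor in $\mathbb Z_\ell^\times$. The identification of this output with $K^i$ is unique up to Frobenius twists.*

**Theorem B.** *Let $d\geq 2$. Let $L_0|l_0$ be a second such extension, of any transcendence degree, with $l=\overline{l_0}$ and $L=L_0l$. Suppose that*
$$\phi:H^1(K,\mathbb Z_\ell(1))\to H^1(L,\mathbb Z_\ell(1)),\qquad \eta:\operatorname{Gal}(k|k_0)\to\operatorname{Gal}(l|l_0)$$
*form an isomorphism of the data. Then there are a field isomorphism $\psi:K^i\to L^i$ and $\epsilon\in\mathbb Z_\ell^\times$ such that $\psi$ induces $\epsilon\phi$ and $\eta$, and $\psi(K_0^i)=L_0^i$. The map $\psi$ is unique up to Frobenius twists, and it determines $\epsilon$.*

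For $d\ge3$ these are Theorems A and B of Topaz [T1]. There $l_0$ is not assumed perfect. This makes no difference, since replacing $L_0|l_0$ by $L_0l_0^i|l_0^i$ preserves the data, non-locality and $L_0^i$.

### Previous proofs

Topaz finds the quasi-divisorial valuations by the alternating-pair theorem [BT1, T2], and selects the divisorial ones using $\Gamma$. He then builds the abelian-by-central Galois group by the Merkurjev–Suslin theorem and applies a theorem of Pop [P3]. Pop's theorem rests on specialization results of Pink and Jossen and on reconstruction from decomposition graphs [P2].

The strongest known results are in two 2026 preprints of OpenAI, which treat $d\ge2$ without any Galois action. The first [O1] proves the Bogomolov–Pop conjecture. It takes as inputs the alternating-pair theorem, Pop's criterion for residual curves over $\overline{\mathbb F}_p$, and Pop's global reconstruction theorem. The second [O2] proves a mod-$\ell$ version with its own global argument. It takes as inputs the alternating-pair theorem and Pop's density theorem for inertia.

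### What is new

The contribution here is the proof. It uses none of the inputs just listed, only textbook facts that are stated where they are needed. There are three simplifications.

1. **Valuations (§3).** We only need characters whose centralizer is non-commutative. For these, the identity $(a+c)+(b-c)=1$ leads directly to a valuation ring. This replaces the alternating-pair theorem and the theory of quasi-divisorial valuations.
2. **Curve subfields (§§4–5).** Degrees are measured on ordinary linear sections over $k$, with no specialization to $\overline{\mathbb F}_p$. The incidence variety is shown to be purely inseparable over the model. This removes the auxiliary finite extension, and the descent from it, in [O1, O2].
3. **Addition (§6).** A single rational residue curve gives the maximal ideal of its valuation as a ring, and hence gives the field. This replaces decomposition graphs, the comparison of rational subfields, and the fundamental theorem of projective geometry.

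The proof uses the Galois action, so it does not reprove the Bogomolov–Pop conjecture.

Several ideas are borrowed, and all are proved here in the form needed. The passage from rigid elements to a valuation ring follows [W, AEJ]. Lemma 4.1 is the idea of Topaz's Key Lemma. Detecting points by limits of divisorial inertia is due to Pop [P1]. Bounding supports by Riemann–Hurwitz goes back to [BT2, §6]; the uniform bound from five fibres and the use of an incidence variety are from [O1]. Blowing up a point to obtain rational subfields appears in a remark of Tamagawa in [CP]; see also [O2].

## 2. Preliminaries

Let $p$ be the characteristic exponent of $k$, so that Frobenius $x\mapsto x^p$ is the identity in characteristic zero. We call a notion *intrinsic* if it is defined from the data alone.

**Completions.** For $F|k$ finitely generated, put $\widehat F=\varprojlim F^\times/F^{\times\ell^n}$, written additively, and let $[x]$ be the class of $x$. Kummer theory identifies $M$ with $\widehat K$, compatibly with $\Gamma$.

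The group $F^\times/k^\times$ embeds in the divisor group of a normal projective model. So it is free, and $\widehat F$ is its completion. Thus $\widehat F$ is torsion-free, $\widehat F/\ell^n=F^\times/F^{\times\ell^n}$, and $[x]=0$ exactly when $x\in k^\times$. Since $p\in\mathbb Z_\ell^\times$, the map $[\,\cdot\,]$ extends to $F^{i\times}$.

For $F\subset F'$, the map $\widehat F\to\widehat{F'}$ is injective. This is clear if $F$ is algebraically closed in $F'$, and follows by taking norms if $F'|F$ is finite. The general case combines the two.

A *character* of $F$ is a homomorphism $F^\times\to\mathbb Z_\ell$, or equivalently a linear form on $\widehat F$. Characters kill $k^\times$ and separate the elements of $\widehat F$. For a set $I$ of characters of $K$, let $I^\perp\subset M$ be their common kernel.

**Curves.** Let $F=k(C)$, where $C$ is a smooth projective curve of genus $g$ with Jacobian $J$. As $J(k)$ is divisible, there are exact sequences
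$$0\to J[\ell^n]\to \widehat F/\ell^n\to\operatorname{Div}^0(C)/\ell^n\to0 .$$
Passing to the limit gives:

**(C)** The common kernel of the characters $\operatorname{ord}_P$ on $\widehat F$ has rank $2g$. The orders of any element sum to zero. Every $P-Q$ is the divisor of an element of $\widehat F$.

**Commuting characters.** Two characters $\chi,\chi'$ of $K$ *commute* if
$$\chi(f)\chi'(g)=\chi(g)\chi'(f)\tag{1}$$
whenever $f\cup g=0$. For a valuation $v$ of $K$, let $I_v\subset D_v$ be the modules of characters that kill $\mathcal O_v^\times$ and $1+\mathfrak m_v$, respectively.

**Lemma 2.1.** *(a) Two characters commute if and only if (1) holds for all pairs $([x],[1-x])$ with $x\ne0,1$.*

*(b) Every element of $I_v$ commutes with every element of $D_v$.*

*Proof.* (a) The groups $H^1(K,\mu_{\ell^n}^{\otimes2})$ form a surjective system, so $H^2(K,\mathbb Z_\ell(2))=\varprojlim H^2(K,\mu_{\ell^n}^{\otimes2})$. At level $\ell^n$, the product $[x]\cup[y]$ vanishes exactly when $y$ is a norm from $K(x^{1/\ell^n})$, and this holds for $y=1-x$ [S, XIV §2]. So the condition is necessary.

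Conversely, the condition says that $\{x,y\}\mapsto\chi(x)\chi'(y)-\chi(y)\chi'(x)$ is well defined on Milnor's $K_2(K)$. Let $f\cup g=0$, and represent $f,g$ modulo $\ell^n$ by $x,y$. Then $y=N(z)$ for some $z\in K(x^{1/\ell^n})$. The projection formula [GS, §7.3] gives $\{x,y\}=\ell^nN\{x^{1/\ell^n},z\}$. So (1) holds modulo every $\ell^n$.

(b) Apply (a). If $x$ and $1-x$ are units, then $I_v$ kills both. Otherwise one of $x$, $1-x$, $(x-1)/x$ lies in $1+\mathfrak m_v$ and is killed by both characters. ∎

**Residues.** Call $v$ *geometric* if it is trivial on $k$, its value group is free of finite rank $r$, and its residue field $Kv$ is finitely generated over $k$. Then $K^\times\cong\mathcal O_v^\times\times\mathbb Z^r$. Hence $M_v:=I_v^\perp$ is the completion of $\mathcal O_v^\times$ and is a direct summand of $M$. Also, $D_v/I_v$ is the module of characters of $Kv$. Reduction gives a surjection
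$$M_v\to\widehat{Kv},\qquad f\mapsto\bar f,$$
with kernel $D_v^\perp$. An element of $M_v+\ell M$ has a well-defined residue modulo $\ell$.

A *curve subfield* is a field $k\subset E\subset K$ of transcendence degree one that is algebraically closed in $K$. Each $x\in K^i\setminus k$ is algebraic over a unique curve subfield $E_x$, and $[x]\in\widehat{E_x}$.

**Lemma 2.2.** *Let $E$ be a curve subfield and $v$ a geometric valuation.*

*(a) If $v$ is trivial on $E$, then $\widehat E\subset M_v$ and the residue map is injective on $\widehat E$. Otherwise the residue map is zero on $\widehat E\cap M_v$.*

*(b) If $E'\ne E$ is another curve subfield, then $\widehat E\cap\widehat{E'}=0$.*

*Proof.* (a) In the first case $E$ embeds in $Kv$. In the second, $v|_E$ is discrete, with residue field $k$ and some uniformizer $\varpi$. An element of $\widehat E$ is $\alpha[\varpi]$ plus a limit of units with constant residue. It lies in $M_v$ only if $\alpha=0$.

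(b) Extend nonconstant elements $x\in E$, $x'\in E'$ to a transcendence basis, and prolong the $x$-adic valuation to $K$. The result is geometric, nontrivial on $E$, and trivial on $E'$. Apply (a). ∎

## 3. From characters to valuations

Let $\operatorname{Cen}(I)$ be the set of characters that commute with every element of $I$.

**Proposition 3.1.** *Let $I$ be a set of characters with $I\subset\operatorname{Cen}(I)$. Suppose that $\operatorname{Cen}(I)$ contains two characters that do not commute. Put*
$$H=\{x\in K^\times:[x]\in I^\perp\},\qquad S=\{x\in K^\times\setminus H:1+x\in H\},$$
*and let $SS$ be the set of products of two elements of $S$. Then $\mathfrak m=\{0\}\cup S\cup SS$ is the maximal ideal of a valuation $v=v_I$. It satisfies $I\subset I_v$ and $\operatorname{Cen}(I)=D_v$.*

*Proof.* Let $\Psi:K^\times\to\mathbb Q_\ell^{\operatorname{Cen}(I)}$ be the evaluation map, and let $T\subset H$ be its kernel. Note that $-1\in T$ and that $K^\times/H$ is torsion-free. If $x\in K^\times\setminus H$, some $\chi\in I$ has $\chi(x)\ne0$, and (1) gives
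$$\Psi(1\pm x)\in\mathbb Q_\ell\,\Psi(x).\tag{2}$$

*Step 1: if $x\in K^\times\setminus H$, then $\Psi(1+x)\in\{0,\Psi(x)\}$.*

By Lemma 2.1(a) there are $a,b$ with $a+b=1$ and $\Psi(a),\Psi(b)$ linearly independent. By (2), both $a$ and $b$ lie in $H$. Put $c=ax$. Since $c\notin H$, the vectors $\Psi(a),\Psi(b),\Psi(c)$ are linearly independent. Write $\Psi(1+x)=\lambda\Psi(x)$ and $\Psi(1-c/b)=\mu\Psi(c/b)$. Then
$$\Psi(a+c)=(1-\lambda)\Psi(a)+\lambda\Psi(c),\qquad \Psi(b-c)=(1-\mu)\Psi(b)+\mu\Psi(c).$$
Suppose $\lambda\neq0$, so that $a+c\notin H$. Since $(a+c)+(b-c)=1$, the second vector is a multiple of the first, by (2). It is nonzero and does not involve $\Psi(a)$. Hence $\lambda=1$.

It follows that $1+S\subset T$. Also, for $x\in K^\times\setminus H$, exactly one of $x,x^{-1}$ lies in $S$.

*Step 2: $-S=S$ and $1+\mathfrak m\subset T$.*

Let $x,y\in S$. Step 1 and the identity
$$1-xy=(1+x)\Bigl(1-x\,\frac{1+y}{1+x}\Bigr)$$
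give $\Psi(1-xy)\in\{0,\Psi(x)\}$. By symmetry, $\Psi(1-xy)\in\{0,\Psi(y)\}$. Suppose it is nonzero, so that it equals $\Psi(x)=\Psi(y)$. Then $xy\notin H$, and Step 1 gives $\Psi(1-xy)=2\Psi(x)$, a contradiction.

So $1-xy\in T$. Taking $y=x$ gives $1-x\in T$, that is, $-x\in S$. Both claims follow. In particular $\pm1\notin\mathfrak m$.

*Step 3: $\mathfrak m$ is closed under products and under $m\mapsto m/(1-m)$.*

Among any three elements of $S$, some two have product outside $H$, because $K^\times/H$ is torsion-free. That product lies in $S$ by Step 2. So $SSS\subset SS$, and hence $\mathfrak m\mathfrak m\subset\mathfrak m$.

For $s\in S$ we have $1+s/(1-s)=1/(1-s)\in T$. So $s/(1-s)\in S$, and changing signs gives $s/(1+s)\in S$. For $m=ss'\in SS$, Step 2 now gives
$$1+\frac{s}{1-m}=\frac{1+s}{1-m}\Bigl(1-s'\frac{s}{1+s}\Bigr)\in T .$$
So $s/(1-m)\in S$, and $m/(1-m)\in SS$.

*Step 4: the valuation ring.*

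Put $\mathcal O=\{x\in K:x\mathfrak m\subset\mathfrak m\}$. This is a multiplicative monoid containing $-1$ and $\mathfrak m$. We claim that for $x\ne0$,
$$x\in\mathcal O\iff x^{-1}\notin\mathfrak m.\tag{3}$$
The forward implication holds because $1\notin\mathfrak m$. Conversely, let $x^{-1}\notin\mathfrak m$. If $x\notin H$, then $x\in S\subset\mathcal O$. If $x\in H$ and $s\in S$, then $(xs)^{-1}\notin S$, since otherwise $x^{-1}=s(xs)^{-1}\in SS$. So $xS\subset S$, and $x\in\mathcal O$.

Next, $1+\mathcal O\subset\mathcal O$. Indeed, if $1+x\notin\mathcal O$, then $m=(1+x)^{-1}\in\mathfrak m$. So $x^{-1}=m/(1-m)\in\mathfrak m$, and $x\notin\mathcal O$.

By (3), $\mathcal O$ contains $x$ or $x^{-1}$ for every $x\neq0$. Writing $x+y=x(1+y/x)=y(1+x/y)$ shows that $\mathcal O$ is closed under addition. So it is a valuation ring, and by (3) its maximal ideal is $\mathfrak m$.

Its units lie in $H$ by Step 1, so $I\subset I_v$. Step 2 gives $\operatorname{Cen}(I)\subset D_v$, and Lemma 2.1(b) gives the reverse inclusion. ∎

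## 4. Test curves

Call a module $I$ of characters *inertial* if it satisfies the hypotheses of Proposition 3.1 and $I^\perp$ has a finite $\Gamma$-orbit. This is intrinsic, because the action on $M/\mathbb Z_\ell^\times$ determines the action on submodules of $M$.

**Lemma 4.1.** *A valuation of $k$ with finite $\Gamma$-orbit is trivial.*

*Proof.* Suppose it is nontrivial. Stabilizers of valuations are closed. So its conjugates are all fixed by $\operatorname{Gal}(k|k_1)$ for some finite Galois extension $k_1|k_0$, and their restrictions to $k_1$ are henselian.

If $k_1=k$, then $k_0$ is real closed or equals $k$, by the Artin–Schreier theorem. Both cases contradict non-locality.

So $k_1$ is not separably closed. By F. K. Schmidt's theorem, any two nontrivial henselian valuations of such a field have a nontrivial common coarsening [EP, Theorem 4.4.1]. The coarsenings of one valuation form a chain. Hence the finest common coarsening of our finitely many restrictions is nontrivial. It is henselian and $\operatorname{Gal}(k_1|k_0)$-invariant, so its restriction to $k_0$ extends uniquely to $k$. This again contradicts non-locality. ∎

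**Lemma 4.2.** *(a) If $I$ is inertial, then $v=v_I$ is trivial on $k$ and $\operatorname{rank}I\le d-1$. If equality holds, then $v$ is geometric and $Kv$ is the function field of a smooth projective curve $C_v$.*

*(b) If $v$ is geometric, has finite $\Gamma$-orbit, and $Kv\ne k$, then $I_v$ is inertial and $v_{I_v}=v$.*

*Proof.* (a) The valuation $v$ is defined from $H$ alone, so it has finite orbit. By Lemma 4.1 it is trivial on $k$. Since $I_v$ is commutative and $D_v$ is not, we have $Kv\ne k$.

The rank of $I_v$ is at most the rational rank $r$ of the value group. Abhyankar's inequality says that $r+\operatorname{trdeg}(Kv|k)\le d$, and that in case of equality the value group and $Kv|k$ are finitely generated [EP, Theorem 3.4.3]. This proves (a).

(b) We have $I_v\subset D_v\subset\operatorname{Cen}(I_v)$. Take a unit $x$ with nonconstant residue. Then $\bar x$ and $1-\bar x$ are independent in the free group $(Kv)^\times/k^\times$. So two elements of $D_v$ violate (1) at $([x],[1-x])$. Finally, $H=\mathcal O_v^\times$, so $S=\mathfrak m_v\setminus\{0\}$. ∎

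So far $d$ was arbitrary. **From now on $d\ge2$.**

A *curve valuation* is a valuation $v_I$ with $I$ inertial of rank $d-1$. Lemma 4.4 shows that these exist. Thus $d-1$ is the largest rank of an inertial module, and so is intrinsic. The residue map of a curve valuation is intrinsic too, since it is
$$M_v=I^\perp\longrightarrow I^\perp/\operatorname{Cen}(I)^\perp=\widehat{Kv}.$$

Let $\Sigma$ be the set of pointwise limits of sequences of characters, each of which lies in some inertial module.

**Lemma 4.3.** *Let $v$ be a curve valuation and $\chi\in\Sigma\cap D_v$. The induced character $\bar\chi$ of $Kv$ is a multiple of $\operatorname{ord}_P$ for some $P\in C_v$.*

*Proof.* Write $\chi=\lim\chi_n$, with $\chi_n\in I_{v_n}$ and $v_n$ trivial on $k$. Fix a nonprincipal ultrafilter on the indices. The elements that lie in $\mathcal O_{v_n}$ for almost all $n$, in the sense of this ultrafilter, form a valuation ring $\mathcal O\supset k$. The character $\chi$ kills $\mathcal O^\times$.

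If $\mathcal O\subsetneq\mathcal O_v$, then $\mathcal O/\mathfrak m_v$ is the local ring of a point $P\in C_v$, and $\bar\chi$ kills its units. If $\mathcal O\supset\mathcal O_v$, then $\bar\chi=0$. If the rings are incomparable, their intersection surjects onto the product of their residue fields [EP, Theorem 3.2.7]. Every element of $(Kv)^\times$ then lifts to $\mathcal O^\times$, so again $\bar\chi=0$. ∎

Call $P\in C_v$ *visible* if a nonzero multiple of $\operatorname{ord}_P$ arises in this way. Call $v$ a *test* if every point of $C_v$ is visible.

Being a test is intrinsic. Indeed, by (C) it means that some point is visible and that no element of $\widehat{Kv}$ has exactly one visible point in its support. For a test, the data determine the points of $C_v$ and each $\operatorname{ord}_P$ up to a unit. By (C), they also determine the genus $g_v$.

A *smooth flag* on a model $X$ of $K|k$ is a chain of closed irreducible subvarieties
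$$X=X_0\supset X_1\supset\dots\supset X_{d-1}=C,$$
where $C$ is a complete curve and each $X_j$ has codimension $j$ and is smooth along $C$. Composing the successive orders of vanishing gives a geometric valuation with value group $\mathbb Z^{d-1}$ and residue field $k(C)$.

**Lemma 4.4.** *The valuation $v$ of a smooth flag is a test.*

*Proof.* Let $P\in C$. Choose parameters $z_1,\dots,z_d$ at $P$ with $X_j=\{z_1=\dots=z_j=0\}$ locally. For $0\ne x\in\mathcal O_{X,P}$, let $(e_1(x),\dots,e_d(x))$ be the lexicographically least exponent in its power series. The $e_j$ extend to characters of $K$. We have $v=(e_1,\dots,e_{d-1})$, and $e_d\in D_v$ induces $\operatorname{ord}_P$.

Let $w_n$ be the discrete valuation given by the least weight of a monomial in the series, where $z_j$ has weight $\ell^{n(d-j)}$. Its residue field is purely transcendental of degree $d-1$ over $k$.

An open subgroup of $\Gamma$ fixes the $z_j$ and a system of affine coordinates on $X$ centred at $P$. This subgroup acts on the power series coefficientwise, so it fixes $v$ and all $w_n$. By Lemma 4.2(b), $v$ is a curve valuation and each $I_{w_n}$ is inertial.

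For fixed $x$ and large $n$, the lexicographically least monomial has least weight. So
$$w_n(x)=\sum_j\ell^{n(d-j)}e_j(x)\equiv e_d(x)\pmod{\ell^n}.$$
Hence $e_d=\lim w_n\in\Sigma$, and $P$ is visible. ∎

## 5. Pencils

Let $v$ be a test. For $f\in M_v$, let $|f|_v$ be the number of points of $C_v$ at which $\bar f$ has nonzero order. For $f\in M_v+\ell M$, let $s_v(f)$ be the number of points at which its residue has nonzero order modulo $\ell$.

A subset $\Lambda\subset M$ is a *pencil* if it satisfies the following two intrinsic conditions.

**(P1)** Its image in $M/\ell$ is infinite, and $f\cup g=0$ for all distinct $f,g\in\Lambda$.

**(P2)** Whenever $v$ is a test and $f_1,\dots,f_5\in\Lambda\cap(M_v+\ell M)$ have distinct residues modulo $\ell$, we have $\Lambda\subset M_v$ and
$$|f|_v\le8g_v+2\sum_{j=1}^5s_v(f_j)\qquad\text{for all }f\in\Lambda .$$

**Lemma 5.1.** *For $t\in K^i\setminus k$ and $\epsilon\in\mathbb Z_\ell^\times$, the set $\{\epsilon[t-a]:a\in k\}$ is a pencil.*

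*Proof.* Both conditions are invariant under multiplication by units, and replacing $t$ by $t^p$ multiplies the set by $p$. So assume $\epsilon=1$ and $t\in K$.

As $E_t|k(t)$ is finite, Kummer theory shows that $k(t)^\times/k(t)^{\times\ell}\to M/\ell$ has finite kernel. For $a\ne b$, the elements $(t-a)/(b-a)$ and $(t-b)/(a-b)$ sum to $1$. This gives (P1).

For (P2), write $f_j=[t-a_j]$. If $v$ were nontrivial on $k(t)$, at least four of the $t-a_j$ would agree modulo $k^\times(1+\mathfrak m_v)$, and their residues would coincide. So $v$ is trivial on $k(t)$, and $\Lambda\subset M_v$.

Write $\bar t=z^q$, where $q$ is a power of $p$ and $z:C_v\to\mathbb P^1$ is separable of degree $n$. The fibre of $z$ over $a_j^{1/q}$ has at most $s_v(f_j)$ unramified points. It therefore contributes at least $(n-s_v(f_j))/2$ to the ramification divisor. Riemann–Hurwitz gives
$$2g_v-2+2n\ \ge\ \tfrac12\Bigl(5n-\sum_js_v(f_j)\Bigr).$$
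Hence $n\le4g_v+\sum_j s_v(f_j)$. Finally, each $\bar t-a$ has at most $2n$ distinct zeros and poles. ∎

**Proposition 5.2.** *Every pencil $\Lambda$ lies in $\widehat E$ for some curve subfield $E$.*

*Proof.* Fix a normal model $X$ of $K|k$, closed in a projective space, with smooth locus $X_{\rm sm}$. For $f\in M$, let $\operatorname{supp}f$ be the set of prime divisors $Z\subset X$ with $\operatorname{ord}_Zf\ne0$. Put $\mathcal Z=\bigcup_{f\in\Lambda}\operatorname{supp}f$.

*Step 1: $\mathcal Z$ is infinite, and the sets $\operatorname{supp}f$ for $f\in\Lambda$ have uniformly bounded total degree.*

The kernel of $M/\ell\to\operatorname{Div}(X)/\ell$ is $H^1_{\text{ét}}(X_{\rm sm},\mu_\ell)$, which is finite [D]. So the elements of $\Lambda$ have infinitely many different divisors modulo $\ell$, and $\mathcal Z$ is infinite. Fix $f_1,\dots,f_5\in\Lambda$ with distinct divisors modulo $\ell$, and represent them modulo $\ell$ by $x_1,\dots,x_5\in K^\times$.

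Given $f\in\Lambda$ and $n\geq1$, represent $f$ modulo $\ell^n$ by $x\in K^\times$. The singular locus of $X$ has codimension at least two. So by Bertini's theorem, $d-1$ general hyperplanes cut out a smooth flag. Its curve $C$ meets each component $Z$ of the divisors of $x,x_1,\dots,x_5$ transversally in $\deg Z$ points, none of which lies on another component. Let $v$ be the resulting test.

The functions $x_j|_C$ have distinct divisors modulo $\ell$. The number $s_v(f_j)$ is the total degree of the $Z$ with $\ell\nmid\operatorname{ord}_Zx_j$. The genus $g_v$ is bounded in terms of $\deg C=\deg X$. So (P2) gives $|f|_v\le c$, with $c$ independent of $f$ and $n$.

Since $\bar f\equiv[x|_C]\pmod{\ell^n}$, the divisors $Z$ with $\ell^n\nmid\operatorname{ord}_Zf$ have total degree at most $c$. Now let $n\to\infty$.

*Step 2: each $Z\in\mathcal Z$ has a dense open subset $Z^\circ\subset X_{\rm sm}$ that meets no other member of $\mathcal Z$.*

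Say that $f\in M$ is *trivial along* a prime divisor if its order and its residue there are both zero. We first note:
$$\text{each }f\in\Lambda\text{ is trivial along every }Z'\in\mathcal Z\setminus\operatorname{supp}f.\tag{4}$$
Indeed, take $g\in\Lambda$ with $\operatorname{ord}_{Z'}g\ne0$. By (1) and Lemma 2.1(b), $\chi(f)\operatorname{ord}_{Z'}(g)=0$ for all $\chi\in D_{\operatorname{ord}_{Z'}}$.

Now choose $f\in\Lambda$ with $\alpha=\operatorname{ord}_Zf\ne0$. Let $Z^\circ$ be $Z\cap X_{\rm sm}$ minus the finitely many other members of $\operatorname{supp}f$. Suppose that a closed point $P\in Z^\circ$ lies on some $Z'\in\mathcal Z$ with $Z'\ne Z$. Then $Z'\notin\operatorname{supp}f$.

Let $\varpi$ be a local equation of $Z$ at $P$. By unique factorization in $\mathcal O_{X,P}$, the class $f-\alpha[\varpi]$ is represented modulo each $\ell^n$ by a unit at $P$. Take a discrete valuation $\nu$ of $k(Z')$ dominating $\mathcal O_{Z',P}$. Its value on the residue of $f$ is $\alpha\,\nu(\varpi|_{Z'})\ne0$. This contradicts (4).

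*Step 3: there is a curve subfield $E$ on which $\operatorname{ord}_Z$ is nontrivial for infinitely many $Z\in\mathcal Z$.*

The prime divisors of degree at most $c$ form a finite-type subscheme of the Hilbert scheme of $X$ [G1, §§2–3]. Let $B$ be the smooth locus of a positive-dimensional irreducible component of the closure of $\mathcal Z$ in this subscheme. Let $W\subset X\times B$ be the universal family. It is integral, and its fibres $W_b$ are distinct prime divisors. The set $B_0=\{b:W_b\in\mathcal Z\}$ is dense in $B$.

Fix $b_0\in B_0$ and put $Z=W_{b_0}$. On the smooth variety $X_{\rm sm}\times B$, the divisor $W$ is locally given by one equation. So each component of $W\cap(Z^\circ\times B)$ has dimension at least $d-2+\dim B$. The fibres of this intersection over $b\ne b_0$ have dimension at most $d-2$. A component not lying over $b_0$ would therefore dominate $B$. Its image would meet $B_0\setminus\{b_0\}$, contrary to Step 2.

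Thus $W\to X$ has exactly one point over each point of $Z^\circ$. As $b_0$ varies, these points are Zariski dense in $X$. So $W\to X$ is dominant and generically one-to-one, which gives
$$k(B)\subset k(W)\subset K^i,\qquad\dim B=1 .$$
Let $E$ be the curve subfield with $k(B)\subset E^i$. A valuation of $k(W)$ centred at the generic point of a fibre $W_b$ is nontrivial on $k(B)$, and its restriction to $K$ is equivalent to $\operatorname{ord}_{W_b}$. So $E$ is as required.

*Step 4: $\Lambda\subset\widehat E$.*

Call $Z$ *vertical* if $\operatorname{ord}_Z$ is nontrivial on $E$. By (4) and Steps 1 and 3, each element of $\Lambda$ is trivial along infinitely many vertical divisors. We show that every $f\in M$ with this property lies in $\widehat E$.

Represent $f$ modulo $\ell$ by $x$, and suppose $x\notin E^\times K^{\times\ell}$. Put $K'=K(x^{1/\ell})$. The group $\operatorname{Gal}(K'|K)$ acts on the algebraic closure $E'$ of $E$ in $K'$, with fixed field $E$. If $E'\neq E$, then $K'=K(e^{1/\ell})$ for some $e\in E$, contrary to our assumption on $x$. So $E$ is algebraically closed in $K'$.

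Choose a dense open $U\subset X_{\rm sm}$ on which $x$ is a unit and the map to the curve $C_E$ of $E$ is defined. Let $U'\to U$ be the cover $y^\ell=x$. The generic fibre of $U'\to C_E$ is geometrically irreducible, so all but finitely many fibres are irreducible [G2, §9.7]. Hence, for all but finitely many vertical $Z$, the set $Z\cap U$ is a whole fibre and its preimage in $U'$ is irreducible. For such $Z$, the function $x|_Z$ is not an $\ell$-th power. This contradicts the property of $f$.

Therefore $f=[e_0]+\ell f'$ with $e_0\in E^\times$. By Lemma 2.2(a), $[e_0]$ is trivial along all but finitely many vertical divisors. By torsion-freeness, $f'$ has the same property as $f$. Iterating gives $f=\sum_n\ell^n[e_n]\in\widehat E$. ∎

## 6. Constructing the field

Choose a test $v$ of genus zero. One exists by Lemma 4.4: blow up a smooth point of a model, and take a flag of linear subspaces $\mathbb P^{d-1}\supset\dots\supset\mathbb P^1$ in the exceptional divisor.

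Choose distinct points $P_0,P_1,P_\infty\in C_v$. Choose $\xi_0,\xi_1\in\widehat{Kv}$, not divisible by $\ell$, such that $\xi_0$, $\xi_1$ and $\xi_0-\xi_1$ have supports $\{P_0,P_\infty\}$, $\{P_1,P_\infty\}$ and $\{P_0,P_1\}$, respectively. These conditions are intrinsic. Let $\tau$ be the coordinate on $C_v$ with values $0,1,\infty$ at the three points. By (C), the conditions say exactly that
$$\xi_0=\epsilon[\tau],\qquad\xi_1=\epsilon[\tau-1]\qquad\text{for some }\epsilon\in\mathbb Z_\ell^\times .$$

Extend $v$ to $K^i$, and let $\mathfrak n$ be its maximal ideal. Put
$$\kappa(x)=\epsilon[x]\quad(x\in K^{i\times}),\qquad A=\{t\in K^i: v(t)=0,\ \bar t=\tau\}.$$
The set $A$ is a coset of $\mathfrak n$. Its intrinsic counterpart is
$$\mathcal A=\{(f,g)\in M_v^2:\ \bar f=\xi_0,\ \bar g=\xi_1,\ f\text{ and }g\text{ lie in a common pencil}\}.$$

**Lemma 6.1.** *The map $t\mapsto(\kappa(t),\kappa(t-1))$ is a bijection $A\to\mathcal A$. An element of $\mathcal A$ is determined by either of its coordinates.*

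*Proof.* The map lands in $\mathcal A$ by Lemma 5.1. Either coordinate determines $t$, because $k^\times\cap(1+\mathfrak n)=\{1\}$.

Let $(f,g)\in\mathcal A$. By Proposition 5.2, $f$ and $g$ lie in some $\widehat E$. Since $\bar f\neq0$, Lemma 2.2(a) shows that $v$ is trivial on $E$. So $E$ embeds in $Kv=k(\tau)$, giving a finite map $C_v\to C_E$.

The supports of $\xi_0$ and $\xi_1$ are unions of fibres of this map. Taking their intersection and differences, we see that each of $P_0,P_1,P_\infty$ is a whole fibre. If $n$ is the separable degree, Riemann–Hurwitz for the separable part gives $-2\ge-2n+3(n-1)$. So $n=1$.

Hence $A$ contains an element $t\in E^i$. The residue map is injective on $\widehat E$, so $f=\kappa(t)$ and $g=\kappa(t-1)$. ∎

**The ring $\mathfrak n$.** Let $N\subset M$ be the set of differences of first coordinates of elements of $\mathcal A$. By Lemma 6.1, the map $m\mapsto\kappa(1+m)$ is a bijection $\mathfrak n\to N$.

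For $h=\kappa(1+m)\in N$, let $\alpha_h$ be the unique permutation of $\mathcal A$ that adds $h$ to the first coordinate. Let $\beta_h$ be the unique one that adds $h$ to the second. On $A$ they are the dilations of ratio $1+m$ with centres $0$ and $1$:
$$\alpha_h(t)=(1+m)t,\qquad\beta_h(t)=1+(1+m)(t-1)=(1+m)t-m .$$
Therefore
$$\boxed{\ \alpha_h\beta_h^{-1}(t)=t+m.\ }$$

Put $\theta_h=\alpha_h\beta_h^{-1}$. Define intrinsic operations $\oplus$ and $\odot$ on $N$ by
$$\theta_{h\oplus h'}=\theta_h\theta_{h'},\qquad h+h'=h\oplus h'\oplus(h\odot h'),$$
where $+$ is the addition of $M$. By the boxed formula, $\oplus$ corresponds to addition in $\mathfrak n$. Since $(1+m)(1+m')=1+m+m'+mm'$, the operation $\odot$ corresponds to multiplication.

So $(N,\oplus,\odot)$ is the non-unital ring $\mathfrak n$. **Its field of fractions is $K^i$.**

We already know $\kappa$ on $1+\mathfrak n$. The next lemma determines it on $\mathfrak n\setminus\{0\}$, and hence on all of $K^{i\times}$.

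**Lemma 6.2.** *Let $0\ne x\in\mathfrak n$. Then $\kappa(x)$ is the unique $f\in M$ such that, for every $y\in\mathfrak n$, the elements $f+\kappa(1+y)$ and $\kappa(1+x+xy)$ lie in a common pencil.*

*Proof.* Put $x'=x(1+y)$. For $f=\kappa(x)$ the two elements are $\kappa(x')$ and $\kappa(1+x')$, and Lemma 5.1 applies.

Conversely, let $f$ have the stated property. The pencil for $y$ lies in some $\widehat E$ and contains the nonzero element $\kappa(1+x')$ of $\widehat{E_{x'}}$. By Lemma 2.2(b), $E=E_{x'}$. Thus
$$f-\kappa(x)=\bigl(f+\kappa(1+y)\bigr)-\kappa(x')\in\widehat{E_{x'}} .$$
Apply this with $y=0$, and with some $y\in\mathfrak n$ algebraically independent of $x$ over $k$. The two curve subfields differ, so Lemma 2.2(b) gives $f=\kappa(x)$. ∎

## 7. Proof of the theorems

**Lemma 7.1.** *An automorphism $\rho$ of $K^i$ with $[\rho x]\in\mathbb Z_\ell^\times[x]$ for all $x\neq0$ is an integer power of Frobenius.*

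*Proof.* The hypothesis gives $\rho(k)=k$. The group $G=K^{i\times}/k^\times$ is a free $\mathbb Z[1/p]$-module with a basis that is $\mathbb Z_\ell$-independent in $M$. So every nonzero element of $G\otimes\mathbb Q$ is an eigenvector of $\rho$. Hence $\rho$ acts on $G$ by a scalar. This scalar is a unit of $\mathbb Z[1/p]$, so it is $\pm p^n$.

After a Frobenius twist we have $\rho(x)=c_xx^{\pm1}$, with $c_x\in k^\times$ and a fixed sign. For $x\notin k$, the identity
$$c_{x+1}(x+1)^{\pm1}=c_xx^{\pm1}+1$$
forces the sign to be $+$ and $c_x=1$. Such elements $x$ generate $K^i$. ∎

**Proof of Theorem A.** Section 6 constructs $K^i$ and $\kappa$ from the data. The subfield $k$ is $\{0\}\cup\ker\kappa$.

An element $\sigma\in\Gamma$ acts on $K^i$ as the unique automorphism $\rho$ that has finite orbits and satisfies
$$\kappa(\rho x)=\sigma\kappa(x)\quad\text{in }M/\mathbb Z_\ell^\times\quad\text{for all }x\neq0.$$
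Indeed, $\sigma$ has these properties. By Lemma 7.1, any such $\rho$ is $\sigma\circ\mathrm{Frob}^n$. Some positive powers $\rho^r$ and $\sigma^r$ both fix a given $x\notin k$. Then $x^{p^{nr}}=x$, which forces $\mathrm{Frob}^n=\mathrm{id}$.

Taking $\Gamma$-invariants in $K^i$ and $k$ gives $K_0^i$ and $k_0$. Uniqueness up to Frobenius twists is Lemma 7.1. ∎

**Proof of Theorem B.** The isomorphism of data matches inertial modules. So $L$ has one of rank $d-1$, and Lemma 4.2(a) gives $\operatorname{trdeg}(L|l)\ge d\ge2$. The construction therefore applies to $L$ as well.

Make the choices of §6 for $K$, and transport them to $L$ by $\phi$. Every step of the construction is intrinsic. So we obtain a field isomorphism $\psi:K^i\to L^i$ that is equivariant via $\eta$ and satisfies $\phi\circ\kappa_K=\kappa_L\circ\psi$. Equivariance says that $\psi$ induces $\eta$, and it gives $\psi(K_0^i)=L_0^i$.

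Write $\kappa_K=\epsilon_K[\,\cdot\,]$ and $\kappa_L=\epsilon_L[\,\cdot\,]$, and put $\epsilon=\epsilon_K/\epsilon_L$. Then $[\psi x]=\epsilon\phi[x]$ for all $x\in K^\times$. These classes are dense in $M$, so $\psi$ induces $\epsilon\phi$.

Lemma 7.1 gives the uniqueness of $\psi$ up to Frobenius twists. Finally, $\psi$ determines $\epsilon$ because $M$ is nonzero and torsion-free. ∎

**Generic cohomology.** Theorems C and D of [T1] replace $M$ by $M^{\rm gen}=\varinjlim_UH^1(U,\mathbb Z_\ell(1))$, where $U$ runs over the dense open subsets of a model. The same proof covers them.

By Kummer theory, $M^{\rm gen}$ consists of the elements of $M$ with finite support on a normal projective model. It is saturated in $M$ and contains every $[x]$, so its completion is $M$. Vanishing of a generic cup product implies vanishing in Galois cohomology. The generic product $[x]\cup[1-x]$ vanishes because $H^2$ of $\mathbb P^1\setminus\{0,1,\infty\}$ is zero. By Lemma 2.1(a), the generic data therefore define the same commuting pairs.

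Two definitions then need adjusting. In (P1), replace $f\cup g=0$ by the validity of (1) for all commuting pairs, which is all that was used. In the definition of an inertial module, replace $I^\perp$ by $I^\perp\cap M^{\rm gen}$, which still determines $H$.
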